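\documentclass[prb,twocolumn,amsmath,amssymb]{revtex4}

\usepackage{bm}

\begin{document}

\title{Conserving-gapless expansion for Bose-Einstein condensates at every order:\\
nonuniqueness at the fifth order and nonexistence beyond it}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kita's self-consistent expansion for condensed bosons seeks a sum of one-particle-irreducible diagrams that obeys the Hugenholtz-Pines relation order by order and reduces to the Luttinger-Ward functional in the normal phase. It has been worked out through the fourth order, with a unique result each time, and was expected to continue uniquely to the exact theory. We solve its defining conditions at every order $n$ in the interaction. There is exactly one solution for $n\leq 4$, a one-parameter family for $n=5$, and no solution for any $n\geq 6$. All the solutions are given explicitly. The obstruction is a four-term relation between particle-particle and particle-hole chains, and it also excludes such extensions of the $T$-matrix, fluctuation-exchange, and parquet approximations. Finally, we show that the expansion departs from the exact thermodynamic potential at the second order, and that admitting reducible diagrams cannot repair this.
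\end{abstract}

\maketitle

\section{Introduction}

A microscopic theory of a Bose-Einstein condensate (BEC) has to respect the U(1) symmetry in two ways. Its dynamics must conserve particle number, along with energy and momentum. Its single-particle spectrum must also have no gap, as expressed by the Hugenholtz-Pines relation.\cite{HP59}

The first requirement is met by deriving the self-energy from a functional $\Phi$ of the Green's function.\cite{Baym62} In the normal phase, $\Phi$ is the sum of skeleton diagrams found by Luttinger and Ward.\cite{LW60} Its standard extension to the condensed phase is the sum of two-particle-irreducible diagrams.\cite{dDM64,CJT74} Truncations of that sum generally open a gap, however. This conflict is known as the Hohenberg-Martin dilemma.\cite{HM65,Griffin96}

Several remedies have been proposed. One may compute a second, gapless propagator from the self-consistent solution,\cite{vHK02} introduce two chemical potentials,\cite{YK06} or replace the equation for the condensate by a Ward identity.\cite{PT13} The last method can lose its solutions in a large volume.\cite{MRS16} At the mean-field level one may also modify $\Phi$ itself so that the gap closes.\cite{Kita05,IRK05}

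Kita\cite{Kita09} proposed to carry out this modification order by order. His procedure adds anomalous and condensate diagrams to the Luttinger-Ward series, keeps those which are one-particle irreducible (1PI), and fixes their weights by the Hugenholtz-Pines relation or by an identity for the interaction energy. He found a unique result through the third order and inferred that the infinite series is exact. A later paper\cite{Kita14} rewrote $\Phi$ in terms of a single shifted Green's function and reached the fourth order, where the 63 anomalous weights again came out uniquely. The expansion has been used to predict a short lifetime for the Bogoliubov mode\cite{Kita11} and a change in the Lee-Huang-Yang energy.\cite{TK13} Infrared divergences subsequently led Kita to a different scheme based on vertex functions.\cite{Kita21} To our knowledge, it has remained open whether the expansion can be continued beyond the fourth order, and whether the continuation is unique.

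The purpose of this paper is to settle both questions at every order. We will prove the following for the $n$th-order term $\Phi^{(n)}$.

(A) For $n\leq 4$ it exists and is unique.

(B) For $n=5$ it exists and contains exactly one free parameter.

(C) For every $n\geq 6$ it does not exist.

Statement (A) is due to Kita,\cite{Kita09,Kita14} and we obtain it here with one short rule in place of his tables of weights. Statements (B) and (C) are new. Thus the expansion can be carried one order further than before, and this is the best possible. Statement (C) holds for diagrams of arbitrary topology and already for a contact potential, so it gives the Hohenberg-Martin dilemma a precise form that does not depend on a particular truncation.

The paper proceeds as follows. Section \ref{sec:cond} states the conditions on $\Phi$ and turns them into linear relations between subdiagrams. Section \ref{sec:Phi} solves them. Section \ref{sec:cons} treats infinite partial summations and compares the expansion with ordinary perturbation theory. Section \ref{sec:summary} gives a summary. The longer derivations are in the appendices. Units with $\hbar=k_{\rm B}=1$ are used.

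\section{Conditions on $\Phi$\label{sec:cond}}

We follow the notation of Ref.~\onlinecite{Kita09}. Spinless bosons at temperature $T$ interact through
\begin{equation}
S_{\rm int}=\frac14\int \Gamma^{(0)}(11',22')\,\bar\psi(1')\bar\psi(2')\psi(2)\psi(1),
\end{equation}
where $1\equiv({\bf r}_1,\tau_1)$, all arguments are integrated, and
\begin{align}
\Gamma^{(0)}(11',22')&=V({\bf r}_1-{\bf r}_2)\delta(\tau_1-\tau_2)\nonumber\\
&\quad\times[\delta(1,1')\delta(2,2')+\delta(1,2')\delta(2,1')].
\end{align}
A contact potential means $V({\bf r})=U\delta({\bf r})$, regularized on a lattice when necessary. With $\psi=\Psi+\phi$ and $\Psi=\langle\psi\rangle$, the Green's functions are $G(1,2)=-\langle T_\tau\phi(1)\bar\phi(2)\rangle$, $F(1,2)=\langle T_\tau\phi(1)\phi(2)\rangle$, and $\bar F(1,2)=\langle T_\tau\bar\phi(1)\bar\phi(2)\rangle$. They form the Nambu matrix $\hat G$.

The thermodynamic potential is the stationary value of
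\begin{equation}
\Omega=-T\bar\Psi G_0^{-1}\Psi+\frac T2{\rm Tr}\bigl[\ln(-\hat G^{-1})+\hat\Sigma\hat G\bigr]+\Phi,
\label{Omega}
\end{equation}
where the subscript $0$ marks free propagators and $\hat\Sigma=\hat G_0^{-1}-\hat G^{-1}$.

\subsection{Rules of the expansion}

The stationarity condition for $\Psi$ becomes the Hugenholtz-Pines relation when $\Phi$ obeys\cite{Kita09}
\begin{equation}
\frac{\delta\Phi}{\delta\bar\Psi(1)}+\int d2\left[\frac{\delta\Phi}{\delta G(2,1)}\Psi(2)+2\frac{\delta\Phi}{\delta\bar F(2,1)}\bar\Psi(2)\right]=0
\label{HP}
\end{equation}
and the conjugate equation. The identity for the interaction energy reads
\begin{equation}
(2n-{\cal N}+{\cal C})\,\Phi^{(n)}=0.
\label{energy}
\end{equation}
Here ${\cal N}$ counts the Green's-function lines of a diagram, and
\begin{equation}
{\cal C}=\int\left(\Psi\bar\Psi\frac{\delta}{\delta G}+\Psi\Psi\frac{\delta}{\delta F}+\bar\Psi\bar\Psi\frac{\delta}{\delta\bar F}\right)
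\end{equation}
replaces one line by the condensate factors at its two ends.

Kita's procedure asks for a functional with four properties.

(a) $\Phi^{(n)}$ is a linear combination, with numerical coefficients, of closed diagrams built from $n$ vertices $\Gamma^{(0)}$, lines $G,F,\bar F$, and factors $\Psi,\bar\Psi$.

(b) It equals the $n$th-order Luttinger-Ward functional when $\Psi$, $\bar\Psi$, $F$, and $\bar F$ vanish.

(c) It satisfies Eq.~(\ref{HP}) or Eq.~(\ref{energy}) identically.

(d) Every diagram in it is 1PI, i.e., it is connected and stays so when any one line is cut.

For $n=1$, the diagram without lines is also given its classical coefficient. Property (d) ensures that the self-energy consists of connected diagrams. Reference \onlinecite{Kita09} draws anomalous diagrams only on the graphs of the normal state. We allow all graphs in (a) and will find that the others drop out.

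\subsection{Shifted Green's function}

Define the $2\times2$ matrix
\begin{equation}
X_{12}\equiv\begin{bmatrix}
\Psi(1)\Psi(2)-F(1,2)&\Psi(1)\bar\Psi(2)-G(1,2)\\
\bar\Psi(1)\Psi(2)-G(2,1)&\bar\Psi(1)\bar\Psi(2)-\bar F(1,2)
\end{bmatrix}.
\label{X}
\end{equation}
Its rows and columns are labeled $+$ for $\psi$ and $-$ for $\bar\psi$. Each of Eqs.~(\ref{HP}) and (\ref{energy}) holds if and only if $\Phi^{(n)}$ depends on $X$ alone. This formulation was introduced in Ref.~\onlinecite{Kita14}; Appendix \ref{app:shift} proves the equivalence for all $n$.

Every vertex has four slots, two $+$ and two $-$. Properties (a) and (c) therefore amount to
\begin{equation}
\Phi^{(n)}=\frac{(-1)^{n-1}T}{4^n\,n!}\sum_\pi c(\pi)A_\pi[X],
\label{Phin}
\end{equation}
where $\pi$ runs over the pairings of the $4n$ slots. The amplitude $A_\pi$ has one factor $\Gamma^{(0)}$ per vertex and one element of $X$ per pair. We may take the weight $c(\pi)$ to be invariant under relabeling the vertices and under exchanging two like slots of a vertex.

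We call $\pi$ \emph{normal} if every line joins $+$ to $-$. For $n\geq2$ we call it a \emph{skeleton} if every division of the vertices into two nonempty groups is crossed by at least four lines. Note that the number of crossing lines is always even. Property (b) says that, for normal $\pi$,
\begin{equation}
c(\pi)=\begin{cases}1&\text{if $\pi$ is a skeleton},\\0&\text{otherwise}.\end{cases}
\label{normal}
\end{equation}

For $n=1$ there are two normal pairings, each of weight $1$, and one anomalous pairing. The classical term requires the three weights to add up to $1$, so the last is $-1$. We assume $n\geq2$ from now on.

\subsection{Cut relation}

Take a pairing $\pi$ and a division of its vertices that is crossed by $k>0$ lines. Keep one of these lines fixed, and let $\pi_\sigma$ be the pairing obtained by permuting the ends of the other $k-1$ lines on one side. As shown in Appendix \ref{app:cut}, property (d) holds if and only if $c$ vanishes on disconnected pairings and
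\begin{equation}
\sum_{\sigma\in S_{k-1}}c(\pi_\sigma)=0
\label{cut}
\end{equation}
for all such choices. This is the general form of the equations that Ref.~\onlinecite{Kita14} obtains by listing reducible diagrams. For $k=2$ it gives $c(\pi)=0$. Hence only skeletons contribute.

\subsection{Relations between blocks}

A \emph{block} is a subdiagram with four open legs, numbered $1$ to $4$. For linear combinations of blocks we write $Z\simeq Z'$ if the two have the same total weight in every diagram where the four legs are attached to other vertices. Equation (\ref{cut}) with $k=4$ says that the sum of a block over the permutations of any three legs is $\simeq0$.

We apply this first to a single vertex. Let $e(ab)$ have its $+$ slots on legs $a$ and $b$. Then $R_a\equiv\sum_{b\neq a}e(ab)\simeq0$ for each $a$. Since $R_1+R_2-R_3-R_4=2e(12)-2e(34)$, and similarly for the other pairs, we obtain
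\begin{subequations}
\label{vertex}
\begin{gather}
e_1\equiv e(12)\simeq e(34),\qquad e_2\equiv e(13)\simeq e(24),\nonumber\\
e_3\equiv e(14)\simeq e(23),\\
e_1+e_2+e_3\simeq0.
\end{gather}
\end{subequations}
Thus a vertex matters only through the way it splits its legs into two pairs. Equations (\ref{vertex}) contain all the cut relations for a single vertex.

Let $Z\circ Z'$ be the block formed by joining legs $3,4$ of $Z$ to legs $1,2$ of $Z'$, in this order. We write $\langle Z_1\cdots Z_m\rangle$ for the weight of the ring formed by joining $m$ blocks cyclically in this way. The particle-particle and particle-hole chains of $j$ vertices are
\begin{equation}
P_j=e_1\circ\cdots\circ e_1,\qquad H_j=e_3\circ\cdots\circ e_3.
\end{equation}
All their internal lines are normal. When legs $1,2,3,4$ are renamed $a,b,c,d$, we write $P_j(ab|cd)$ and $H_j(ab|cd)$. The $+$ legs are $a,b$ for the former and $a,d$ for the latter.

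\section{Constructing $\Phi$\label{sec:Phi}}

\subsection{A rule for the weights\label{sec:rule}}

We call two vertices joined by exactly two lines a \emph{bubble}. The weights through the fifth order can be computed, with one exception, by merging bubbles.

Consider triples of numbers $\bm z=(z_1,z_2,z_3)$, multiplied component by component, with ${\rm tr}\,\bm z\equiv z_1+z_2-z_3$. Introduce
\begin{align}
\bm a_1&=(1,0,0),&\bm a_2&=(-\tfrac12,-1,\tfrac12),\nonumber\\
\bm a_3&=(-\tfrac12,1,-\tfrac12),&\bm b&=(0,1,-2).
\end{align}
These span all triples, and $\bm a_1+\bm a_2+\bm a_3=0$. A permutation of four legs acts linearly on triples. It permutes $\bm a_1,\bm a_2,\bm a_3$ as it permutes the splittings $12|34$, $13|24$, $14|23$, and it multiplies $\bm b$ by its sign.

The weight of a skeleton is then found in three steps.

(i) Label each vertex $e_i$ by $\bm a_i$.

(ii) While more than two vertices remain, choose a bubble and number its legs as in $Z\circ Z'$. Replace it by one vertex whose label is the product of the two labels. Whenever the legs of a vertex are renumbered, transform its label accordingly.

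(iii) When two vertices remain, number their legs as in a ring of two blocks. If their labels are $\bm z$ and $\bm z'$, set
\begin{equation}
c(\pi)={\rm tr}\,(\bm z\bm z').
\label{rule}
\end{equation}

For $n\leq5$, the only skeleton graph on which step (ii) stops early is the complete graph $K_5$, in which each of five vertices is joined once to every other. Appendix \ref{app:low} proves that, on all the other graphs, the rule is unambiguous, satisfies Eqs.~(\ref{normal}) and (\ref{cut}), and gives the only weights that do so.

\subsection{Expressions of $\Phi^{(2)}$, $\Phi^{(3)}$, and $\Phi^{(4)}$}

Since $K_5$ has five vertices, the result just stated proves (A). We compare it with the published weights.

For $n=2$ there are $4$, $16$, and $4$ skeleton pairings with zero, two, and four anomalous lines. Equation (\ref{rule}) gives them the weights $1$, $-\frac12$, and $1$. The resulting ratio $1:-2:1$ is that of Ref.~\onlinecite{Kita09}. For a contact potential it means
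\begin{equation}
\Phi^{(2)}=-\frac{TU^2}{2}\int d1\,d2\,(\det X_{12})^2 .
\label{Phi2}
\end{equation}

For $n=3$ and $4$, take the particle-hole ring, whose relative weight in Refs.~\onlinecite{Kita09} and \onlinecite{Kita14} is $2^{n-1}$. Making one of its $n$ bubbles anomalous gives the relative weight
\begin{equation}
n\,2^{n-1}\,{\rm tr}\,(\bm a_3^{\,n-1}\bm a_2)=\begin{cases}-15&(n=3),\\-28&(n=4).\end{cases}
\end{equation}
These agree with $c^{(3)}_{6c}$ of Ref.~\onlinecite{Kita09} and with the weight $4w_{\rm pp}-4w_{\rm ph}$ of Ref.~\onlinecite{Kita14}.

\subsection{Expression of $\Phi^{(5)}$}

It remains to find the weights on $K_5$. We introduce the loop
\begin{equation}
[i_1i_2\cdots i_\ell]\equiv{\rm Tr}\,(\epsilon X_{i_1i_2}\,\epsilon X_{i_2i_3}\cdots\epsilon X_{i_\ell i_1}),
\label{loop}
\end{equation}
where $\epsilon$ is the antisymmetric $2\times2$ matrix with $\epsilon_{+-}=1$. Appendix \ref{app:K5} shows that the most general contribution of $K_5$ is, for a contact potential,
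\begin{align}
\Phi^{(5)}_{K_5}=T(2U)^5\int d1\cdots d5\,\Bigl\{&\tfrac1{10}[1234513524]\nonumber\\
&+\alpha\,[123][4514253]\Bigr\},
\label{K5}
\end{align}
with an arbitrary constant $\alpha$. The weights $c(\pi)$ read off from Eq.~(\ref{K5}) apply to every potential.

The term proportional to $\alpha$ is not zero. Yet it is 1PI, satisfies both Eqs.~(\ref{HP}) and (\ref{energy}), and vanishes in the normal phase. None of the conditions can therefore fix it. Equations (\ref{rule}) and (\ref{K5}) give all fifth-order solutions, which proves (B).

\subsection{Nonexistence of $\Phi^{(n)}$ for $n\geq6$\label{sec:six}}

Suppose that a set of weights obeys Eq.~(\ref{cut}). We derive two relations for chains.

Exchanging legs $3$ and $4$ of $H_j$ turns its last vertex from $e_3$ into $e_2$, and $e_3+e_2\simeq-e_1$. Moreover, if a block $Z$ is symmetric in its legs $1$ and $2$, then
\begin{equation}
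e_3\circ Z=\tfrac12(e_2+e_3)\circ Z\simeq-\tfrac12\,e_1\circ Z .
\end{equation}
Using this $j-1$ times, from right to left along the chain, we find
\begin{equation}
H_j(12|34)+H_j(12|43)\simeq r_jP_j(12|34),
\label{chain1}
\end{equation}
with
\begin{equation}
r_j\equiv-\left(-\tfrac12\right)^{j-1}.
\end{equation}
Next we sum the whole chain $P_j$ over the permutations of legs $2,3,4$. It is symmetric in its last two legs, so
\begin{equation}
P_j(12|34)+P_j(13|24)+P_j(14|23)\simeq0.
\label{chain2}
\end{equation}

We now interchange the names $2$ and $3$ in Eq.~(\ref{chain1}) and eliminate $P_j(13|24)$ with Eq.~(\ref{chain2}). The result is the four-term relation
\begin{equation}
Y_j\simeq-W_j,
\label{four}
\end{equation}
where
\begin{subequations}
\begin{align}
Y_j&\equiv H_j(13|24)+r_jP_j(14|23),\\
W_j&\equiv H_j(13|42)+r_jP_j(12|34).
\end{align}
\end{subequations}
Applying Eq.~(\ref{four}) to each member of a ring of three blocks gives the sum rule
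\begin{equation}
\langle Y_iY_jY_k\rangle+\langle W_iW_jW_k\rangle=0
\label{sumrule}
\end{equation}
at the order $n=i+j+k$.

The important point is that Eq.~(\ref{sumrule}) contains no anomalous diagram. Both terms of $Y_j$ have their $+$ slots on legs $1$ and $4$. Both terms of $W_j$ have them on legs $1$ and $2$. In either case, joining legs $3,4$ of one block to legs $1,2$ of the next connects $+$ to $-$. All sixteen pairings in Eq.~(\ref{sumrule}) are thus normal.

They are also skeletons. Each arises from the ring of three vertices by repeatedly splitting a vertex into a bubble, and this operation preserves the skeleton property (Appendix \ref{app:graphs}). By Eq.~(\ref{normal}), each has weight $1$. Equation (\ref{sumrule}) becomes
\begin{equation}
2(1+r_i)(1+r_j)(1+r_k)=0.
\label{contra}
\end{equation}

For $n\leq5$, one of the three chains has length $1$, and Eq.~(\ref{contra}) holds because $r_1=-1$. For $n\geq6$ we may choose $i=j=2$ and $k=n-4\geq2$. Then $|r_i|,|r_j|,|r_k|\leq\frac12$, and Eq.~(\ref{contra}) is false. At the sixth order, for example, it reads $27/4=0$. This proves (C).

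The contradiction already arises for a contact potential, as Appendix \ref{app:cut} makes clear. It therefore cannot be avoided by assigning separate weights to direct and exchange interaction lines.

\section{Partial summations and the exact expansion\label{sec:cons}}

\subsection{Partial summations}

One might hope to extend only a selected class of normal diagrams. Reference \onlinecite{Kita14} suggested, on the basis of low-order examples, that any single normal diagram can serve as the starting point.

Equation (\ref{sumrule}) was derived without property (b), so it restricts every such choice. For $i=j=k=2$ we have $r_2=\frac12$, and all sixteen coefficients are positive. Hence \emph{a normal-state approximation with nonnegative weights has no extension obeying (a), (c), and (d) if it contains any of these sixteen sixth-order pairings.}

One of them is the ring of three chains $P_2(12|34)$, which is the closed particle-particle ladder with six rungs. The self-consistent $T$-matrix, fluctuation-exchange,\cite{BS89} and parquet approximations all contain it. None of them has such an extension.

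The particle-hole rings behave differently. Their $n$th-order term is extended, for a contact potential, by a multiple of
\begin{equation}
\int d1\cdots dn\,\det X_{12}\det X_{23}\cdots\det X_{n1}.
\end{equation}
Every term of $\det X_{ij}$ contains a Green's function, because the condensate part of $X_{ij}$ has rank one. Every division of the ring is crossed by at least two determinants. This familiar type of expression\cite{Kita14} is therefore 1PI at all orders.

\subsection{Second-order thermodynamic potential\label{sec:exact}}

We next ask whether the orders that do exist belong to the exact theory. Consider a finite system with a contact potential and with the chemical potential below the lowest single-particle level. A source coupled linearly to $\psi$ and $\psi^\dagger$ induces a condensate. The thermodynamic potential then has a regular expansion $\Omega=\sum_n\Omega^{(n)}$ in $U$ about the free solution, where $F=\bar F=0$. In terms of that solution we set
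\begin{align}
D&=-G(1,2),&u&=\Psi(1)\bar\Psi(2),\nonumber\\
\bar D&=-G(2,1),&\bar u&=\Psi(2)\bar\Psi(1).
\end{align}

The exact coefficient follows from Wick's theorem. Write $S_{\rm int}=\sum_{k=0}^4S_k$, where $S_k$ is Wick ordered and of degree $k$ in $\phi,\bar\phi$. Then $\Omega^{(2)}=-\frac T2\sum_{k=1}^4\langle S_kS_k\rangle$, i.e.,
\begin{equation}
\Omega^{(2)}_{\rm exact}=Q-\frac{TU^2}{2}\int d1\,d2\,D\bar D\,(D\bar D+2D\bar u+2\bar Du).
\label{exact2}
\end{equation}
The integral comes from $k=3,4$. The quantity $Q$ comes from $k=1,2$ and is the second-order response of the free system to the mean fields. These fields are the first derivatives of the Gaussian average $T\langle S_{\rm int}\rangle$ with respect to $\Psi$, $\bar\Psi$, and $\hat G$.

On the other hand, the stationary value of Eq.~(\ref{Omega}) has two second-order contributions. One is $\Phi^{(2)}$ at the free solution. The other is the response to the first derivatives of $\Phi^{(1)}$. With the weights $1,1,-1$ found above,
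\begin{equation}
\Phi^{(1)}=T\langle S_{\rm int}\rangle-TU\int d1\,F(1,1)\bar F(1,1).
\end{equation}
The last term has no first derivatives at the free solution, so the response is again $Q$.

At the free solution we also have $-\det X_{12}=D\bar D+D\bar u+\bar Du$. Subtracting Eq.~(\ref{exact2}) and using Eq.~(\ref{Phi2}), we arrive at
\begin{equation}
\Omega^{(2)}-\Omega^{(2)}_{\rm exact}=-\frac{TU^2}{2}\int d1\,d2\,(D\bar u+\bar Du)^2 .
\label{error}
\end{equation}
For a real static trap and a real nonzero source, the quantity in parentheses is real and not identically zero. The difference is then strictly negative, and no term of higher order in $U$ can cancel it.

The argument for exactness in Refs.~\onlinecite{Kita09} and \onlinecite{Kita14} integrates the identity for the interaction energy over the coupling constant. That identity gives $\langle H_{\rm int}\rangle$ when the exact Green's function and self-energy are inserted. The argument does not show that the stationary point of the constructed functional is the exact one, and Eq.~(\ref{error}) shows that it is not. The integral in Eq.~(\ref{error}) is the part of $\Phi^{(2)}$ that generates the reducible self-energy on which Refs.~\onlinecite{Kita11} and \onlinecite{TK13} are based.

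Dropping property (d) does not restore exactness. Suppose that $\Phi$ obeys only (a) and (c), and that it reproduces $\Omega^{(1)}$ and $\Omega^{(2)}$ for all sources and all number-conserving quadratic actions. Then $D$ and $\Psi$ are arbitrary. The first order forces the same $\Phi^{(1)}$ as before, so $\Phi^{(2)}$ at $F=\bar F=0$ must equal the last term of Eq.~(\ref{exact2}).

Let us express that term through the normal elements $x=u+D$ and $\bar x=\bar u+\bar D$ of $X_{12}$. With $s\equiv x\bar u+\bar xu$, its integrand is
\begin{equation}
x^2\bar x^2-s^2-2x\bar xu\bar u+4su\bar u-3u^2\bar u^2 .
\end{equation}
The term $4su\bar u$ has six condensate factors. However, every pairing has as many $++$ lines as $--$ lines. At fixed normal elements of $X$, each term of Eq.~(\ref{Phin}) therefore has a multiple of four condensate factors. This is a contradiction. Hence no series of diagrams that obeys Eq.~(\ref{HP}) order by order is exact in this sense.

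\section{Summary\label{sec:summary}}

We have determined the outcome of Kita's construction at every order. Its conditions reduce to the cut relation (\ref{cut}) with the normal-state values (\ref{normal}). Through the fourth order the solution is unique and is given by Eq.~(\ref{rule}). At the fifth order it is given by Eqs.~(\ref{rule}) and (\ref{K5}) and contains one free parameter. From the sixth order onward, the sum rule (\ref{sumrule}) contradicts the Luttinger-Ward weights and there is no solution. The proofs of these statements are combinatorial, so they apply equally on the real-time contour and to the relativistic complex $\phi^4$ theory.

The functionals through the fifth order still define conserving approximations that obey the Hugenholtz-Pines relation. They are not the initial terms of an exact series, as Eq.~(\ref{error}) shows.

Our results concern sums of diagrams that satisfy Eq.~(\ref{HP}) identically. They do not exclude functionals that are nonpolynomial in the Green's function, or schemes in which the Hugenholtz-Pines relation holds only at the solution. We have also not decided whether an all-order functional exists when ``1PI'' in (d) is weakened to ``connected,'' although Sec.~\ref{sec:exact} shows that it could not be exact.

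\appendix

\section{Derivation of Eqs.\ (\ref{Phin}) and (\ref{cut})}

\subsection{Dependence on $X$\label{app:shift}}

Write $\Phi^{(n)}=\sum_k\Phi_k$, where $\Phi_k$ has $2k$ condensate factors and $2n-k$ lines. Equation (\ref{energy}) is then
\begin{equation}
k\Phi_k+{\cal C}\Phi_{k-1}=0\qquad(k\geq1).
\label{rec}
\end{equation}
Alternatively, multiply Eq.~(\ref{HP}) by $\bar\Psi(1)$ and its conjugate by $\Psi(1)$, integrate, and add. This gives twice Eq.~(\ref{rec}).

The solution of Eq.~(\ref{rec}) is $\Phi^{(n)}=e^{-{\cal C}}\Phi_0$. By Taylor's formula, this is $\Phi_0$ evaluated at $G-\Psi\bar\Psi$, $F-\Psi\Psi$, and $\bar F-\bar\Psi\bar\Psi$, so it has the form (\ref{Phin}). Conversely, Eq.~(\ref{Phin}) satisfies Eq.~(\ref{HP}) by the chain rule, and hence also Eq.~(\ref{energy}).

\subsection{One-particle irreducibility\label{app:cut}}

For a contact potential, consider the integrand of Eq.~(\ref{Phin}) at $n$ distinct points. It is a polynomial in the elements of
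\begin{equation}
X_{ij}=v_iv_j^{\rm T}+C_{ij},
\end{equation}
where $v_i=(\Psi(i),\bar\Psi(i))^{\rm T}$ and $C_{ij}$ contains the Green's functions. Its monomials in $v$ and $C$ correspond one to one to the diagrams with labeled vertices. The conditions on the weights are thus the same for a contact potential as for a general one.

Property (d) requires, for every division of the vertices, that there be no term of degree zero or one in the elements of $C$ that cross it. For the lines inside the two groups we may use $X_{ij}$ in place of $C_{ij}$ as independent variables.

A term of degree one is specified by the lines inside the groups and by the single crossing line that is kept. The other $k-1$ crossing lines are replaced by $v_iv_j^{\rm T}$, and their product does not depend on how their ends were matched. Up to exchanges of like slots, the pairings that contribute to this term are precisely the $\pi_\sigma$. Those exchanges leave $c$ unchanged. The coefficient of the term is therefore a positive multiple of the left-hand side of Eq.~(\ref{cut}).

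A term of degree zero similarly has as its coefficient a multiple of the sum over all $k!$ matchings. For $k>0$ this is a sum of $k$ expressions of the form (\ref{cut}) and gives no new condition. For $k=0$ it gives $c(\pi)=0$.

\section{Weights for $n\leq5$\label{app:low}}

\subsection{Skeleton graphs\label{app:graphs}}

A graph with at least three vertices and a bubble is a skeleton if and only if the graph with that bubble merged is one. One direction is clear, since every division of the merged graph is a division of the original.

For the other direction, suppose that the merged graph is a skeleton. We need only consider divisions that separate the two vertices $p,q$ of the bubble. Assume that no line crosses except the two lines of the bubble. If $p$ is alone in its group, its other two legs are joined to each other, which is impossible in the merged skeleton. Otherwise the rest of its group is attached to the merged graph by at most two lines, which is also impossible.

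A skeleton with $n\geq3$ has no line from a vertex to itself and no triple line. If it has no bubble either, then $n\geq5$, and for $n=5$ it is $K_5$. For $n=3$ it is the ring of three vertices. For $n=4$ it has a bubble, and counting legs shows that the other two vertices form a second one.

For $n=5$ and a graph other than $K_5$, merge one bubble. The result has two disjoint bubbles, one of which avoids the merged vertex. Hence every skeleton with $2\leq n\leq5$, except $K_5$, is a ring of blocks of sizes
\begin{equation}
(1,1),\quad(1,1,1),\quad(2,2),\quad\text{or}\quad(2,2,1).
\label{shapes}
\end{equation}
Here a block of size $2$ is a bubble with its legs numbered in any way.

\subsection{Consistency of the rule}

The action of permutations defined in Sec.~\ref{sec:rule} has three properties that follow from the definitions.

First, the exchanges $(12)$ and $(34)$ each multiply a triple by $(1,-1,-1)$, while $(13)(24)$ acts trivially. The product in step (ii) is therefore compatible with all the ways of numbering a bubble.

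Second, ${\rm tr}(\bm a_i^2)=1$, ${\rm tr}(\bm a_i\bm a_j)=-\frac12$ for $i\neq j$, and ${\rm tr}(\bm a_i\bm b)=0$. The form ${\rm tr}(\bm z\bm z')$ is thus invariant under all permutations, and step (iii) does not depend on the numbering.

Third, no nonzero triple is fixed by all the permutations of three given legs. Indeed, their sum annihilates each $\bm a_i$ as well as $\bm b$.

The order of merging is also irrelevant. With three vertices, the result is ${\rm tr}(\bm z\bm z'\bm z'')$ whichever bubble is chosen. With more vertices, two different bubbles are either disjoint or form a chain. Merging both gives the same labeled graph in either order, by associativity in the case of a chain. Induction on the number of vertices completes the argument.

We next verify Eq.~(\ref{cut}), with $c=0$ on all pairings that are not skeletons. For $n\leq5$, one side of any division has at most two vertices. If that side contains a line from a vertex to itself or a triple line, every term is zero.

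If the side is one vertex or one bubble, the terms of Eq.~(\ref{cut}) are either all skeletons or all nonskeletons, by Appendix \ref{app:graphs}. In the former case the weight is linear in the label of that side, and the sum vanishes by the third property.

If the side consists of two vertices joined by at most one line, each has at least three crossing lines. For one of the two vertices, none of these is the fixed line. The sum in Eq.~(\ref{cut}) then splits into sums over the permutations of three legs of that vertex. Each vanishes by Eq.~(\ref{vertex}). This last case uses only Eq.~(\ref{vertex}), and so it applies to $K_5$ as well.

\subsection{Normal-state values}

Each block of a normal ring has two $+$ legs and two $-$ legs. We can therefore number the legs so that either every block has $+$ on $1,2$ or every block has $+$ on $1,4$.

The label of $P_2$ is $\bm a_1^2=\bm a_1$. That of $H_2$ is
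\begin{equation}
\bm a_3^2=\bm a_3+\tfrac12(\bm a_1-\bm a_2-\bm b).
\end{equation}
Permuting the legs, we find for the normal blocks with $+$ on $1,2$,
\begin{align}
e_1,\ P_2(12|34)&\to(1,0,0),\nonumber\\
H_2(13|42)&\to(1,-\tfrac32,\tfrac32),\nonumber\\
H_2(14|32)&\to(1,\tfrac32,-\tfrac32),
\label{pplist}
\end{align}
and for those with $+$ on $1,4$,
\begin{align}
e_3,\ P_2(14|23)&\to(-\tfrac12,1,-\tfrac12),\nonumber\\
H_2(12|34)&\to(\tfrac14,1,\tfrac14),\nonumber\\
H_2(13|24)&\to(-\tfrac54,1,-\tfrac54).
\label{phlist}
\end{align}

Triples of the form $(z,1,z)$ have a product of trace $1$. A product of $m$ triples $(1,y_i,-y_i)$ has trace $1+[1-(-1)^m]\prod_iy_i$. This is $1$ if $m=2$ or if one block is a single vertex. All the cases in Eq.~(\ref{shapes}) are covered, so Eq.~(\ref{normal}) holds.

\subsection{Uniqueness}

The difference of two solutions obeys Eq.~(\ref{cut}) and vanishes on normal pairings. We show that it vanishes on all rings of the types (\ref{shapes}).

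Set $\rho=e_2-e_3$. By Eq.~(\ref{vertex}), every vertex is equivalent to a combination of $e_1$ and $\rho$. These are respectively even and odd under each of $(12)$ and $(34)$, so their mixed products vanish. Every bubble is thus equivalent to a combination of $P_2$ and $\Lambda\equiv\rho\circ\rho$ with permuted legs. In particular, $H_2\simeq\frac14(P_2+\Lambda)$. Define
\begin{align}
B_1&=P_2(12|34),&\Lambda_1&=\Lambda(12|34),\nonumber\\
B_2&=P_2(13|24),&\Lambda_2&=\Lambda(13|42),\nonumber\\
B_3&=P_2(14|23),&\Lambda_3&=\Lambda(14|23).
\end{align}
These span all bubbles, and $B_1+B_2+B_3\simeq0$ by Eq.~(\ref{chain2}).

All these blocks are invariant under $(12)(34)$. Let $Z^\pm$ be the parts of $Z$ that are even and odd under $(34)$, and hence also under $(12)$. Exchanging the two lines between neighboring blocks shows that
\begin{equation}
\langle Z_1\cdots Z_m\rangle=\langle Z_1^+\cdots Z_m^+\rangle+\langle Z_1^-\cdots Z_m^-\rangle.
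\label{split}
\end{equation}

The even bubbles are spanned by $B_1$ and $\Lambda_2-\Lambda_3$. Equivalently, they are spanned by
\begin{align}
P_2(12|34)^+&=B_1,\nonumber\\
H_2(13|42)^+&\simeq\tfrac18(-B_1+\Lambda_2-\Lambda_3).
\end{align}
These, and the even vertex $e_1$, are averages of normal blocks with $+$ on $1,2$. Every ring of even blocks therefore has zero weight.

The odd bubbles are spanned by $\Lambda_1$, $B_2-B_3$, and $\Lambda_2+\Lambda_3$. Equivalently, they are spanned by
\begin{align}
H_2(12|34)^-&\simeq\tfrac14\Lambda_1,\nonumber\\
P_2(14|23)^-&=\tfrac12(B_3-B_2),\nonumber\\
H_2(13|24)^-&\simeq\tfrac18(B_2-B_3-\Lambda_2-\Lambda_3).
\end{align}
These, and the odd vertex $e_3^-=-\frac12\rho$, are the odd parts of normal blocks with $+$ on $1,4$. For a ring of such normal blocks, the left-hand side of Eq.~(\ref{split}) and its first term on the right both vanish. Every ring of odd blocks therefore has zero weight too. Equation (\ref{split}) now gives the claim.

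\section{Derivation of Eq.\ (\ref{K5})\label{app:K5}}

\subsection{Number of solutions}

A division of $K_5$ has on its smaller side either one vertex or two vertices joined by one line. By Appendix \ref{app:low}, the cut relations involving $K_5$ are thus equivalent to Eq.~(\ref{vertex}) at each vertex. They do not couple its weights to those of other graphs.

Let $E$ be the two-dimensional space spanned by $e_1,e_2,e_3$ with zero sum. The permutations of the four legs act on $E$. The character is $2$ for the identity and for double transpositions, $-1$ for three-cycles, and $0$ for odd permutations. The admissible weights on $K_5$ are the linear functions on $E^{\otimes5}$ that are invariant under the group $S_5$ of relabelings.

The trace of $\sigma\in S_5$ on $E^{\otimes5}$ is a product over the cycles of $\sigma$. A cycle of length $\ell$ contributes the character of $\sigma^\ell$ acting on the four neighbors of one of its vertices. This gives $32$ for the identity, $8$ for the $15$ double transpositions, $2$ for the $20$ three-cycles, $2$ for the $24$ five-cycles, and $0$ for odd $\sigma$. The number of invariants is
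\begin{equation}
\frac{32+15\cdot8+20\cdot2+24\cdot2}{120}=2.
\end{equation}

Any product of loops (\ref{loop}) that uses each line of $K_5$ once satisfies Eq.~(\ref{vertex}). At each vertex the four legs are contracted in two pairs with $\epsilon$, and any three legs include one such antisymmetric pair. The symmetrizations of the two terms in Eq.~(\ref{K5}) are therefore admissible.

\subsection{Normal-state values}

A normal diagram on $K_5$ orients the lines so that two enter and two leave each vertex. Let vertex $1$ point to $a$ and $b$, with $a\to b$, and receive lines from $c$ and $d$, with $c\to d$. The remaining lines are forced to be $b\to c$, $b\to d$, $d\to a$, and $a\to c$. There are thus $24$ such orientations, all isomorphic. Let $I$ be their common integral.

Each orientation corresponds to $4^5$ pairings. Equations (\ref{Phin}) and (\ref{normal}) then require the value $T(2U)^5I/5$.

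In the normal phase $\epsilon X_{ij}={\rm diag}[-G(j,i),G(i,j)]$. A loop is then a sum of two products of $-G$, one for each direction of traversal, with relative sign $(-1)^\ell$. Hence $[1234513524]$ integrates to $2I$, which fixes its coefficient as $\frac1{10}$. The product $[123][4514253]$ gives four orientations with signs $+,-,-,+$, and it integrates to zero.

\subsection{The free term is nonzero}

Let $N$ be the sum of $[123][4514253]$ over the $120$ relabelings. It remains to show that $N$ is not the zero polynomial.

Consider the decompositions of $K_5$ into a triangle and a loop of length seven. Once the triangle is chosen, the other two vertices are joined by four paths: the direct line and one path through each corner. At each of these two vertices, the loop pairs the four paths in one of three ways. A single loop results exactly when the two pairings differ. There are thus $10\cdot6=60$ decompositions, and they are all related by relabeling.

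The relabeling $(13)(45)$ reverses both loops in $[123][4514253]$. Each has odd length and changes sign, so the product is unchanged. Hence every decomposition occurs twice in $N$, with the same sign.

We now find the coefficient of the monomial
\begin{align}
&X_{12}^{++}X_{23}^{++}X_{31}^{++}\,X_{14}^{--}X_{45}^{--}X_{51}^{--}\nonumber\\
&\quad\times X_{24}^{-+}X_{25}^{-+}X_{34}^{-+}X_{35}^{-+}.
\label{mono}
\end{align}
A decomposition contains it, with coefficient $\pm1$, exactly when each passage through a vertex joins a $+$ end to a $-$ end. The allowed triangles are $124$, $125$, $134$, and $135$. They contribute equally, because the monomial is invariant under $(23)$ and $(45)$.

For the triangle $124$, name the paths from $3$ to $5$ as $1$, $2$, $4$, and $d$, the last being the direct line. The allowed pairings are $14|2d$ and $1d|24$ at vertex $3$, and $12|4d$ and $1d|24$ at vertex $5$. Three of the four combinations have different pairings and give a single loop. The coefficient of Eq.~(\ref{mono}) in $N$ is therefore $2\cdot4\cdot(\pm1\pm1\pm1)$, which cannot vanish.

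The two terms in Eq.~(\ref{K5}) are thus linearly independent and span the two invariants. This completes the derivation.

\end{document}
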